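\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Tor}{Tor}

\title{Extendability of partial subdivisions\\ and the degree of a point configuration}
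\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ceballos, Padrol and Sarmiento proved that, for $m\ge k>n$, a triangulation of $\Delta_{m-1}^{(k-1)}\times\Delta_{n-1}$ has exactly one extension to $\Delta_{m-1}\times\Delta_{n-1}$. We generalize this to all point configurations and all polyhedral subdivisions: if a configuration has degree $\delta$, then every subdivision of its $(2\delta+1)$-skeleton extends uniquely. The bound is best possible for every $\delta\geq1$. It follows that compatible mixed subdivisions of all subsums with $d+2$ summands of a Minkowski sum in $\RR^d$ can be glued, and that the gluing theorem for tropical oriented matroids needs no genericity. We also find the exact threshold for the product of a simplex with an arbitrary polytope. For a product of any number of simplices, we characterize the subcomplexes from which all subdivisions extend uniquely.
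\end{abstract}

\section{Introduction}

Let $A$ be a $d$-dimensional point configuration, for instance the vertex set of a polytope. Its product with an $(m-1)$-simplex is the configuration
\[
\Delta_{m-1}\times A:=\{(\mathbf e_i,a)\colon i\in[m],\ a\in A\}.
\]
The Cayley trick identifies the subdivisions of this product with the mixed subdivisions of the Minkowski sum of $m$ copies of $A$ \cite{HRS}. When $A$ is a simplex, they also encode tropical oriented matroids \cite{AD,Horn}.

This paper is about gluing subdivisions from their restrictions to faces. A \emph{partial subdivision} of a configuration is a subdivision of a complex $K$ of its faces. It is \emph{extendable} if it is the restriction of a subdivision of the whole configuration, with no new points. Sch\"onhardt's triangulation of the boundary of a triangular prism \cite{Sch} is the classical example that is not.

The problem has been studied mostly for triangulations of $\Delta_{m-1}\times\Delta_{n-1}$. Ardila and Ceballos \cite{AC} solved it for the $3$-skeleton when $n=3$, and Santos \cite{Santos} found a non-extendable triangulation of the $3$-skeleton of $\Delta_4\times\Delta_3$. Write $\Delta_{m-1}^{(k-1)}$ for the $(k-1)$-skeleton of $\Delta_{m-1}$. Ceballos, Padrol and Sarmiento \cite{CPS} proved that triangulations of $\Delta_{m-1}^{(k-1)}\times\Delta_{n-1}$ extend uniquely when $m\ge k>n$, and that this fails for $m>k=n\ge2$. More recently, Oh \cite{Oh} studied the boundary of $\Delta_{n-1}\times\Delta_{n-1}$ and described the obstructions for $n=4$ and, by computer, for $n=5$.

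The proof in \cite{CPS} rests on the matching ensembles of Oh and Yoo \cite{OY}. These and related axiom systems have been developed considerably since then \cite{GNP,LS,Yao,JYYZ}, but they all depend on describing cells by bipartite graphs. Our first result uses no such description. The \emph{degree} of a $D$-dimensional configuration, as defined by Nill and Padrol \cite{NP}, is the smallest $\delta\geq 0$ such that any $D-\delta$ of its points lie in a common proper face.

\begin{restate}{thm:main}
Let $A$ be a point configuration, and let $K$ be a complex of faces of $A$ that contains every nonempty face $F$ with $\dim F\le 2\deg F+1$. Then every subdivision of $K$ extends to a unique subdivision of $A$, and triangulations extend to triangulations. In particular, this holds when $K$ is the $(2\deg A+1)$-skeleton of $A$.
\end{restate}

For $m\ge n$, the product $\Delta_{m-1}\times\Delta_{n-1}$ has degree $n-1$, and the faces required here all lie in $\Delta_{m-1}^{(n)}\times\Delta_{n-1}$. So the theorem of \cite{CPS} is a special case. When the second simplex is replaced by an arbitrary configuration, Theorem~\ref{thm:main} still gives the exact threshold.

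\begin{restate}{thm:product}
Let $A$ be a $d$-dimensional point configuration and let $2\le k<m$. If $k\ge d+2$, every subdivision of $\Delta_{m-1}^{(k-1)}\times A$ extends uniquely to $\Delta_{m-1}\times A$. If $k\le d+1$, some triangulation of $\Delta_{m-1}^{(k-1)}\times A$ is not extendable. Subdivisions of $\Delta_{m-1}\times A$ are determined by their restrictions to $\Delta_{m-1}^{(k-1)}\times A$ if and only if $k\ge d+1$.
\end{restate}

The negative part comes from a construction that twists three circuits against each other. The same construction gives non-extendable triangulations of the boundary of $\Delta_{n-1}\times\Delta_{n-1}$ for all $n\ge4$. Together with known results on the $3$-skeleton, this decides extendability from every skeleton of a product of two simplices (Theorem~\ref{thm:skeleta}), and shows that $2\deg A+1$ cannot be lowered in general. For products of any number of simplices, the hypothesis of Theorem~\ref{thm:main} turns out to be necessary (Theorem~\ref{thm:simplices}). For arbitrary configurations a gap remains between our necessary and our sufficient condition; see Question~\ref{q:general}.

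The positive part of Theorem~\ref{thm:product} also holds for different summands (Corollary~\ref{cor:cayley}). Under the Cayley trick, passing to a subset of the summands is restriction to a face, so we obtain the following.

\begin{corollary}
Let $A_1,\dots,A_m$ be point configurations in $\RR^d$, with $m\ge d+2$. Suppose that a mixed subdivision of $\sum_{i\in I}A_i$ is given for each $(d+2)$-subset $I\subseteq[m]$, and that any two of them induce the same mixed subdivision on their common summands. Then they are all induced by a unique mixed subdivision of $A_1+\dots+A_m$.
\end{corollary}

When the summands are segments, this is known: it follows from the Bohne--Dress theorem and Las Vergnas' characterization of single-element extensions \cite[Theorems 2.2.13 and 7.1.8]{OM}. When they are equal simplices, the correspondence between subdivisions and tropical oriented matroids \cite{AD,Horn} turns it into the next statement, which \cite{CPS} proves in the generic case.

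\begin{corollary}
Let $m>n$. For each $(n+1)$-subset $I\subseteq[m]$, let $\mathcal M_I$ be a tropical oriented matroid with parameters $(n+1,n)$ and coordinates labelled by $I$. If $\mathcal M_I|_{I\cap J}=\mathcal M_J|_{I\cap J}$ for all $I,J$, then there is a unique tropical oriented matroid $\mathcal M$ with parameters $(m,n)$ such that $\mathcal M|_I=\mathcal M_I$ for all $I$.
\end{corollary}

Theorem~\ref{thm:main} also applies well beyond products. The set of lattice points of a lattice polytope has degree at most the degree of its $h^*$-polynomial (see \cite{NP}). This gives:

\begin{corollary}
If the $h^*$-polynomial of a lattice polytope has degree $s$, then every lattice subdivision of its $(2s+1)$-skeleton extends to a unique lattice subdivision of the polytope.
\end{corollary}

Our proof borrows from the Generalized Lower Bound Theorem of Murai and Nevo \cite{MN}. As in their work and in \cite{BD}, the candidate triangulation is the largest simplicial complex with a prescribed low-dimensional skeleton, and the task is to prove that it is Cohen--Macaulay. They use Green's crystallization principle \cite{Green} for this. Our Lemma~\ref{lem:persistence} is an elementary statement of that kind, close to the regularity criterion of Bayer and Stillman \cite{BS}. In place of a Lefschetz property we use a splitting argument, whose lifting step comes from the theory of sheaves on fans \cite{BBFK,BL}.

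Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:extend} reduces Theorem~\ref{thm:main} to two statements about boundaries, and Section~\ref{sec:twist} constructs the non-extendable examples. The two boundary statements are proved in Sections~\ref{sec:rings} and~\ref{sec:subdivisions}. Section~\ref{sec:several} treats products of several simplices.

\section{Preliminaries}\label{sec:prelim}

Our reference for the standard facts on subdivisions is \cite{DRS}.

\subsection*{Configurations and subdivisions}

A \emph{point configuration} is a finite set $A$ of labels for vectors $v_a$ that span a real vector space $V$ and lie on an affine hyperplane missing the origin. Repeated vectors are allowed. We put $\dim A=\dim V-1$, and regard subsets of $A$ as configurations. A \emph{face} of $B\subseteq A$ is the set of points of $B$ at which some linear form, nonnegative on $B$, vanishes. The \emph{carrier} of $B$ is the smallest face of $A$ containing $B$, and $B$ is \emph{interior} if its carrier is $A$. The \emph{relative interior} of $B$ is the set of strictly positive linear combinations of its vectors.

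A \emph{subdivision} of $A$ is a family of subsets, its \emph{cells}, that is closed under taking faces and whose relative interiors partition $\cone(A)$. It is a \emph{triangulation} if all cells are linearly independent. A set is \emph{subordinate} to a subdivision if it is contained in a cell.

A \emph{complex of faces} is a nonempty family $K$ of faces of $A$ that is closed under taking faces. The proper faces form the complex $\partial A$. A subdivision $\cS$ of $K$ is the union of subdivisions $\cS|_F$ of the faces $F\in K$ that agree on common faces. If $C$ is a cell and $F\in K$, then $C\cap F$ is a cell. Hence a subset of $F$ is subordinate to $\cS$ exactly when it is subordinate to $\cS|_F$.

\begin{lemma}\label{lem:pull}
Let $G$ be a face of $A$ and let $K$ be a complex of faces. Every triangulation of $\{F\in K\colon F\subseteq G\}$ extends to a triangulation of $K$.
\end{lemma}

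\begin{proof}
Order the points outside $G$ and proceed by increasing dimension. If $F\not\subseteq G$, let $a$ be the first point of $F\setminus G$, and join $a$ to the triangulations of the faces of $F$ that do not contain it. This agrees with the earlier choices, because $a$ is also the first point outside $G$ in every face of $F$ that contains $a$.
\end{proof}

\subsection*{Circuits}

Let $\pi\colon\RR^A\to V$ send $\lambda$ to $\sum_a\lambda_av_a$. A \emph{dependence} is a vector $z\in\ker\pi$. Its \emph{halves} $z^+$ and $z^-$ are the sets on which it is positive and negative. A \emph{circuit} is a nonzero dependence with minimal support, and we say that it lies in a set if its support does. The halves of a circuit are nonempty and independent. If a circuit lies in $B$, then a face of $B$ containing one half also contains the other. Every dependence $y$ has a \emph{conformal decomposition}: it is a sum of circuits $z$ with $z^+\subseteq y^+$ and $z^-\subseteq y^-$.

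\begin{lemma}\label{lem:circuits}
Let $\cS$ be a subdivision of $A$.
\begin{enumerate}
\item If $z$ is a circuit, $z^-$ lies in a cell $C$, and $z^+$ is subordinate to $\cS$, then $z^+\subseteq C$.
\item If $B\subseteq A$ is not subordinate to $\cS$, then there is a circuit $z$ such that $z^+\subseteq B$ and $z^+$ is not subordinate to $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C'$ be a cell containing $z^+$. The smallest face of $C$ containing $z^-$ and the smallest face of $C'$ containing $z^+$ both have $\sum_{a\in z^+}z_av_a$ in their relative interior. So they are equal.

(2) Write $\pi(\mathbf 1_B)=\pi(\mu)$, where $\mu\ge0$ and the support of $\mu$ is a cell $C$. Take $b\in B\setminus C$. A conformal decomposition of $\mathbf 1_B-\mu$ contains a circuit $z$ with $b\in z^+\subseteq B$ and $z^-\subseteq C$. By (1), $z^+$ is not subordinate.
\end{proof}

\subsection*{Regular subdivisions}

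For $w\in\RR^A$, the cells of the \emph{regular subdivision} $\cR_w$ are the sets $\{a\colon w_a=\ell(v_a)\}$, where $\ell$ is a linear form with $\ell(v_a)\le w_a$ for all $a$. For $x\in\cone(A)$, consider the polytope
\[
P_x:=\{\lambda\in\RR^A\colon\lambda\ge0,\ \pi(\lambda)=x\}.
\]
A point of $P_x$ whose support is subordinate to $\cR_w$ minimizes $w$ on $P_x$. A circuit $z$ subordinate to $\cR_w$ satisfies $w\cdot z=0$.

If $\cS$ is a subdivision of a complex $K$, replacing each cell by its regular subdivision with heights $w$ gives a subdivision $\cS_w$ of $K$ \cite[Section 2.3]{DRS}. Suppose that $w\cdot z\neq0$ for all circuits $z$ subordinate to $\cS$. Then $\cS_w$ is a triangulation, and for each such circuit
\begin{equation}\label{eq:sign}
z^-\in\cS_w\quad\Longrightarrow\quad w\cdot z>0 .
\end{equation}
Indeed, after subtracting a linear form, $w$ vanishes on $z^-$ and is nonnegative on a cell of $\cS$ containing $z$.

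\subsection*{Degree}

The \emph{codegree} of $A$ is the least size of an interior subset, and $\deg A=\dim A+1-\codeg A$. An interior subset of least size is independent, by Carath\'eodory's theorem.

\begin{lemma}\label{lem:degree}
Let $F$ be a nonempty face of $A$. Then $\deg F\le\deg A$. If $F$ is the carrier of a circuit $z$, then $\codeg F\le|z^+|\le\deg F+1$, and so $\dim F\le2\deg F$.
\end{lemma}

\begin{proof}
An interior subset of a facet becomes interior to $A$ when we add a point outside the facet. This gives the first claim, by induction on the codimension. For the second, each half of $z$ is interior to $F$ and so has at least $\codeg F$ points, while the two halves together have at most $\dim F+2$.
\end{proof}

\subsection*{Products and Cayley configurations}

The \emph{Cayley configuration} of $A_1,\dots,A_m\subset\RR^d$ is $\Cay(A_1,\dots,A_m)=\bigcup_i\{\mathbf e_i\}\times A_i$. For each $I\subseteq[m]$, the points with $i\in I$ form a face. If a face $F$ involves exactly $k\ge1$ of the summands, then $\dim F\le k+d-1$ and
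\begin{equation}\label{eq:cayley}
\codeg F\ge k,\qquad\text{so that}\qquad \deg F\le d .
\end{equation}
By Lemma~\ref{lem:degree}, a circuit therefore involves at most $d+1$ summands.

The product $\Delta_{m-1}\times A$ is the case of equal summands. A subset of a product is interior exactly when its projections are, so the codegree of a product is the largest codegree of a factor. If $\sigma\subseteq A$ is independent, the subsets of $\Delta_{m-1}\times\sigma$ are the subgraphs of the complete bipartite graph with parts $[m]$ and $\sigma$. The circuits are the cycles, with alternating coefficients $\pm1$ up to scaling \cite[Lemma 6.2.8]{DRS}.

\subsection*{Face rings}

Let $S=\RR[x_a\colon a\in A]$. For a simplicial complex $\Gamma$ of subsets of $A$, let $\RR[\Gamma]=S/I_\Gamma$ be its Stanley--Reisner ring. The map $\ell\mapsto\sum_a\ell(v_a)x_a$ embeds $Q=\operatorname{Sym}V^*$ in $S$. If $\Gamma$ is supported on a face $F$, then $Q$ acts on $\RR[\Gamma]$ through its quotient $Q_F=\operatorname{Sym}(\operatorname{span}F)^*$. We use two standard facts.
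\begin{itemize}
\item[\textbf{(F1)}] If $\cU$ triangulates a nonempty face $F$, then $\RR[\cU]$ is a free graded $Q_F$-module with generators in degrees at most $\deg F$.
\item[\textbf{(F2)}] If $\RR[\Gamma]$ is Cohen--Macaulay of Krull dimension $D+1$, then $\widetilde H_{D-1}(\Gamma;\RR)=0$.
\end{itemize}
Fact (F2) is part of Reisner's theorem. For (F1), a ball is Cohen--Macaulay and the coordinates form a linear system of parameters, so $\RR[\cU]$ is free with $h_i(\cU)$ generators in degree $i$ \cite[Chapters II and III]{Stanley}. The degree of the $h$-polynomial is the largest codimension of an interior simplex \cite[Corollary 2.6.12]{DRS}.

\section{Extendable partial subdivisions}\label{sec:extend}

Uniqueness is the easy half of the problem, and we begin with it.

\begin{lemma}\label{lem:unique}
Suppose that every circuit of $A$ lies in a face of $K$, and let $\cS$ be a subdivision of $A$. Then $B\subseteq A$ is subordinate to $\cS$ if and only if $B\cap F$ is subordinate to $\cS|_F$ for all $F\in K$. In particular, $\cS$ is determined by its restriction to $K$.
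\end{lemma}

\begin{proof}
If $B$ is not subordinate, take the circuit of Lemma~\ref{lem:circuits}(2) and a face $F\in K$ containing it. Then $B\cap F$ is not subordinate. The converse is clear. The maximal cells of $\cS$ are the maximal subordinate sets, and they determine $\cS$.
\end{proof}

By Lemma~\ref{lem:degree}, this applies to the $(2\deg A)$-skeleton. Existence costs one more dimension.

\begin{theorem}\label{thm:main}
Let $A$ be a point configuration, and let $K$ be a complex of faces of $A$ that contains every nonempty face $F$ with $\dim F\le 2\deg F+1$. Then every subdivision of $K$ extends to a unique subdivision of $A$, and triangulations extend to triangulations. In particular, this holds when $K$ is the $(2\deg A+1)$-skeleton of $A$.
\end{theorem}

The theorem rests on two propositions, which we prove in Sections~\ref{sec:rings} and~\ref{sec:subdivisions}.

\begin{proposition}\label{prop:triangulations}
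If $\dim A\ge2\deg A+2$, then every triangulation of $\partial A$ extends to a triangulation of $A$.
\end{proposition}

\begin{proposition}\label{prop:subdivisions}
Suppose that no circuit of $A$ is interior and that every triangulation of $\partial A$ extends to a triangulation of $A$. Then every subdivision of $\partial A$ extends to a subdivision of $A$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add the missing faces to $K$ in order of increasing dimension. When we reach $F$, its boundary is already subdivided and $\dim F\ge2\deg F+2$. By Lemma~\ref{lem:degree}, no circuit has carrier $F$. The two propositions give an extension to $F$, which is a triangulation if the boundary is triangulated. It is unique by Lemma~\ref{lem:unique}. The last assertion follows from $\deg F\le\deg A$.
\end{proof}

\begin{corollary}\label{cor:cayley}
Let $A_1,\dots,A_m\subset\RR^d$ and $k\ge d+2$. Let $K$ consist of the faces of $\Cay(A_1,\dots,A_m)$ that involve at most $k$ summands. Then every subdivision of $K$ extends uniquely.
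\end{corollary}

\begin{proof}
If $\dim F\le2\deg F+1$, then $\codeg F\le\deg F+2$. By \eqref{eq:cayley}, such a face involves at most $d+2$ summands.
\end{proof}

\section{Twisted triangulations}\label{sec:twist}

Our examples start from a regular subdivision that is as generic as possible subject to having a prescribed cell $B$. Call $w\in\RR^A$ \emph{adapted} to $B$ if it vanishes on $B$, is positive elsewhere, and satisfies $w\cdot z\ne0$ for every circuit $z$ not lying in $B$. The last condition only excludes finitely many hyperplanes. For such a $w$, the set $B$ is a cell of $\cR_w$, and the circuits subordinate to $\cR_w$ are exactly those lying in $B$.

\subsection{The construction}

A single circuit outside $K$ destroys uniqueness.

\begin{lemma}\label{lem:flip}
If a circuit $z$ lies in no face of $K$, then two distinct triangulations of $A$ have the same restriction to $K$.
\end{lemma}

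\begin{proof}
Take $w$ adapted to $\supp z$. Then $\cR_w$ restricts to a triangulation of $K$, so the triangulations $(\cR_w)_{z}$ and $(\cR_w)_{-z}$ agree on $K$. By \eqref{eq:sign}, the first avoids $z^+$ and the second avoids $z^-$. Both triangulate the cell $\supp z$, so each contains a half of $z$. Hence they differ.
\end{proof}

To destroy existence we use three circuits.

\begin{definition}
A \emph{theta set} is a set $B\subseteq A$ whose dependences form a $2$-dimensional space, and which is the union of the supports of three pairwise non-proportional circuits $z_1,z_2,z_3$. We scale these so that $z_1+z_2+z_3=0$, and read the indices modulo $3$. The theta set is a \emph{twist} for $K$ if each $z_i$ lies in a face of $K$ but $B$ does not.
\end{definition}

In matroid terms, theta sets are the connected subsets of nullity two.

\begin{example}\label{ex:theta}
In a product of two simplices, three internally disjoint paths with the same two endpoints form a theta set. For $k\ge2$, paths of lengths $2$, $2$ and $2k-2$ give a spanning subgraph of $K_{k+1,k}$, with both endpoints in the smaller part. Each of its three cycles misses a vertex of the larger part.
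\end{example}

Let $B$ be a twist for $K$, and let $w$ be adapted to $B$. Any two non-proportional circuits in $B$ span its dependences, so their supports cover $B$. Thus a face $F\in K$ contains at most one circuit of $B$, up to scaling. Fix one representative of each circuit of $B$, with $z_1,z_2,z_3$ among them. Triangulate $F$ by $(\cR_w|_F)_z$ if it contains a representative $z$, and by $\cR_w|_F$ otherwise. These triangulations agree on common faces, since $\cR_w$ is already a triangulation on any face without a representative. We call their union $\cT$ the \emph{twisted triangulation} of $K$. By \eqref{eq:sign}, none of $z_1^+,z_2^+,z_3^+$ belongs to $\cT$.

Let $\lambda_0$ be the coordinatewise smallest vector for which $\lambda_0$, $\lambda_1=\lambda_0+z_1$ and $\lambda_2=\lambda_1+z_2$ are nonnegative. These vectors are supported on $B$. Put $x=\pi(\lambda_0)$.

\begin{lemma}\label{lem:triangle}
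In any subdivision of $A$ that extends $\cT$, the cell with $x$ in its relative interior is not contained in $B$.
\end{lemma}

\begin{proof}
We claim that the points of $P_x$ supported on $B$ form the triangle with vertices $\lambda_0,\lambda_1,\lambda_2$. They lie in the plane of this triangle, so it suffices to find, for each side, a coordinate that vanishes on that side and is positive at the opposite vertex.

Let $\ell$ be a linear form, nonnegative on $A$, that defines a face of $K$ containing $z_i$. It is positive at some point of $B$, and this point belongs to $\supp z_{i+1}$. Since $\sum_b\ell(v_b)(z_{i+1})_b=0$, there is a point $b\in z_{i+1}^+$ with $\ell(v_b)>0$. Then $(z_i)_b=0$. So the coordinate $b$ has the same value at $\lambda_{i-1}$ and $\lambda_i$, and a larger value at $\lambda_{i+1}$. By the minimality of $\lambda_0$, the common value is $0$. This proves the claim.

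A subset of $B$ with $x$ in its relative interior therefore contains some $\supp\lambda_i$, and hence $z_i^+$. But $z_i^+$ lies in a face of $K$ and does not belong to $\cT$.
\end{proof}

\begin{proposition}\label{prop:twist}
Let $B$ be a twist for $K$, with carrier $G$. If every circuit in $G$ lies in a face of $K$, then the twisted triangulation is not extendable.
\end{proposition}

\begin{proof}
Suppose that it extends, and write $x=\pi(\mu)$, where $\mu\ge0$ and the support of $\mu$ is a cell $C$ of the extension. Then $C\subseteq G$. For each $F\in K$, the set $C\cap F$ belongs to $\cT$ and is thus subordinate to $\cR_w$. By Lemma~\ref{lem:unique}, applied to $G$, the set $C$ is subordinate to $\cR_w$. Hence $w\cdot\mu\le w\cdot\lambda_0=0$, which forces $C\subseteq B$. This contradicts Lemma~\ref{lem:triangle}.
\end{proof}

\begin{corollary}\label{cor:necessary}
If every triangulation of $K$ extends to a unique triangulation of $A$, then $K$ contains the carrier of every circuit and of every theta set.
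\end{corollary}

\begin{proof}
Circuits are covered by Lemma~\ref{lem:flip}. A theta set in no face of $K$ would then be a twist to which Proposition~\ref{prop:twist} applies.
\end{proof}

\subsection{Exact thresholds}

\begin{theorem}\label{thm:product}
Let $A$ be a $d$-dimensional point configuration and let $2\le k<m$. If $k\ge d+2$, every subdivision of $\Delta_{m-1}^{(k-1)}\times A$ extends uniquely to $\Delta_{m-1}\times A$. If $k\le d+1$, some triangulation of $\Delta_{m-1}^{(k-1)}\times A$ is not extendable. Subdivisions of $\Delta_{m-1}\times A$ are determined by their restrictions to $\Delta_{m-1}^{(k-1)}\times A$ if and only if $k\ge d+1$.
\end{theorem}

\begin{proof}
The first assertion is a case of Corollary~\ref{cor:cayley}.

For the second, choose a $(k-1)$-dimensional face $A'$ of $A$, a set $\sigma$ of $k$ independent points of $A'$, and a face $\Delta_k$ of $\Delta_{m-1}$. The theta set of Example~\ref{ex:theta} in $\Delta_k\times\sigma$ is a twist with carrier $\Delta_k\times A'$. As $\dim A'=k-1$, every circuit in this carrier involves at most $k$ vertices of $\Delta_k$. So Proposition~\ref{prop:twist} applies.

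Finally, every circuit involves at most $d+1$ vertices of $\Delta_{m-1}$, so Lemma~\ref{lem:unique} applies when $k\ge d+1$. When $k\le d$, apply Lemma~\ref{lem:flip} to a cycle through $k+1$ vertices of $\Delta_{m-1}$ and $k+1$ independent points of $A$.
\end{proof}

The boundary of $\Delta_{k-1}\times\Delta_{k-1}$ misses the Hamiltonian cycles, so it needs a separate argument. The obstructions found by Oh \cite{Oh} for $k=4,5$ are triples of permutations that block one another cyclically. A twist produces such a triple for every $k\ge4$.

\begin{proposition}\label{prop:square}
Let $k\ge4$, let $G=\Delta_{k-1}\times\Delta_{k-1}$ be a face of $\Delta_{m-1}\times\Delta_{n-1}$, and let $K$ be a complex of faces that contains $\partial G$ but not $G$. Then some triangulation of $K$ is not extendable.
\end{proposition}

\begin{proof}
Let $B$ be a spanning subgraph of $K_{k,k}$ made of three paths of lengths $3$, $3$ and $2k-5$ with common endpoints. Each cycle of $B$ misses a vertex, so $B$ is a twist for $K$. For $i=0,1,2$, let $M_i$ be the perfect matching that takes the odd-numbered edges of path $i$ and the even-numbered edges of the other two. Every edge of $B$ lies in some but not all of the $M_i$. Taking $z_i=\mathbf 1_{M_i}-\mathbf 1_{M_{i-1}}$, we get $\lambda_i=\mathbf 1_{M_i}$. Choose an adapted $w$ whose values outside $B$ lie in the interval $(1,1+1/k)$.

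Suppose that the twisted triangulation extends. The cell with $x$ in its relative interior is the support of a doubly stochastic matrix. By Lemma~\ref{lem:triangle} and Birkhoff's theorem, it contains a perfect matching $M\not\subseteq B$. For each edge $e\in M$, the set $M\setminus e$ lies in a proper face of $G$ and is therefore subordinate to $\cR_w$. So $M\setminus e$ has minimum weight among the perfect matchings of its vertex set.

If $e$ belonged to some $M_i$, then $M_i\setminus e$ would be such a matching of weight $0$, which is impossible as $M\not\subseteq B$. Hence $M$ avoids $B$, and $M\setminus e$ has weight greater than $k-1$. Now $B$ has $2k+1\geq9$ edges and maximum degree $3$, so some edge of $B$ avoids both ends of $e$. Completing that edge gives a perfect matching of the same vertex set as $M\setminus e$, of weight less than $(k-2)(1+1/k)<k-1$. This is a contradiction.
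\end{proof}

For the $3$-skeleton of $\Delta_{m-1}\times\Delta_{n-1}$ we rely on earlier work. Its triangulations are the acyclic systems of permutations \cite{Santos}. All of them extend when $n=3$ \cite[Theorem 4.2]{AC}, and Oh \cite{Oh} gives one that does not extend when $m=n=4$.

\begin{theorem}\label{thm:skeleta}
Let $m\ge n\ge2$ and $2\le j<m+n-2$. Every triangulation of the $j$-skeleton of $\Delta_{m-1}\times\Delta_{n-1}$ is extendable if and only if $j\ge2n-1$ or $j=n=3$.
\end{theorem}

\begin{proof}
The degree is $n-1$, so Theorem~\ref{thm:main} covers $j\ge2n-1$. Assume that $j\le2n-2$.

If $j=2k-2$, then $2\le k\le n$, and $k<m$ because $j<m+n-2$. The theta set of Example~\ref{ex:theta} is a twist with carrier $\Delta_k\times\Delta_{k-1}$. Every cycle in this carrier lies in a face of dimension at most $j$, so Proposition~\ref{prop:twist} applies.

If $j=2k-3$, then $3\le k\le n$. For $k\ge4$ we use Proposition~\ref{prop:square}. For $k=3$ we use the results just quoted; Lemma~\ref{lem:pull} transfers Oh's example to all $m\ge n\ge4$.
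\end{proof}

\section{Face rings and the extension of triangulations}\label{sec:rings}

In this section we prove Proposition~\ref{prop:triangulations}. Put $D=\dim A$ and $\delta=\deg A$, assume that $D\ge2\delta+2$, and let $\cT$ be a triangulation of $\partial A$. Since $\codeg A\ge\delta+3$,
\begin{equation}\label{eq:small}
\text{every set of at most $\delta+2$ points lies in a proper face.}
\end{equation}
By Lemma~\ref{lem:unique}, the only candidate for an extension is the simplicial complex
\[
\Gamma:=\{B\subseteq A\colon B\cap F\in\cT\text{ for every proper face }F\}.
\]
Its members that lie in proper faces are exactly the simplices of $\cT$. By Lemmas~\ref{lem:circuits}(2) and~\ref{lem:degree}, every set outside $\Gamma$ contains a half of a circuit that is outside $\Gamma$, and this half has at most $\delta+1$ points. So $I_\Gamma$ is generated in degrees at most $\delta+1$.

\subsection{Comparison with extendable triangulations}

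Let $F_1,\dots,F_t$ be the facets of $A$. By Lemma~\ref{lem:pull}, for each $i$ there is a triangulation $\cU_i$ of $A$ that agrees with $\cT$ on $F_i$. Let $\cT_i$ be its restriction to $\partial A$.

\begin{lemma}\label{lem:summand}
As a graded $Q$-module, $\RR[\cT]$ is a direct summand of $\bigoplus_i\RR[\cT_i]$.
\end{lemma}

\begin{proof}
Let $\cT'$ and $\cT''$ be triangulations of $\partial A$, and let $L\subseteq\partial A$ be a complex of faces. A \emph{morphism} $\cT'\to\cT''$ over $L$ is a family of degree-preserving $Q$-linear maps
\[
\RR[\cT'|_F]\longrightarrow\RR[\cT''|_F],\qquad F\in L,
\]
that commute with restriction to smaller faces. The ring $\RR[\cT'|_L]$ is the inverse limit of the rings $\RR[\cT'|_F]$ for $F\in L$, because each of its monomials occurs precisely for those $F$ that contain the carrier of its support. So a morphism induces a $Q$-linear map $\RR[\cT'|_L]\to\RR[\cT''|_L]$, compatibly with sums and compositions.

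Every morphism over $L$ extends to $\partial A$. To see this, let $F$ be a minimal proper face outside $L$. The morphism over $\partial F$ gives a $Q_F$-linear map
\[
\RR[\cT'|_F]\longrightarrow\RR[\cT'|_{\partial F}]\longrightarrow\RR[\cT''|_{\partial F}].
\]
Its source is free by (F1), so it lifts along the surjection $\RR[\cT''|_F]\to\RR[\cT''|_{\partial F}]$. This extends the morphism to $F$, and we repeat.

Now extend the identity over the faces of $F_i$ to morphisms $\alpha_i\colon\cT\to\cT_i$ and $\beta_i\colon\cT_i\to\cT$ over $\partial A$. Put $\varepsilon_i=\beta_i\alpha_i$. On each proper face at least one of the morphisms $1-\varepsilon_i$ is zero. Hence $(1-\varepsilon_1)\cdots(1-\varepsilon_t)=0$, and telescoping gives
\[
1=\sum_{i=1}^t\beta_i\,\alpha_i\,(1-\varepsilon_{i+1})\cdots(1-\varepsilon_t).
\]
Thus the identity of $\RR[\cT]$ factors through $\bigoplus_i\RR[\cT_i]$.
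\end{proof}

Let $\theta=(\theta_0,\dots,\theta_D)$ be a basis of $V^*$, viewed as linear forms in $S$. We write $H_p(\theta;M)_j$ for the degree $j$ part of the Koszul homology of a graded module $M$. The Koszul complex in degree $j$ involves $M$ only in degrees at most $j$.

\begin{corollary}\label{cor:koszul}
We have $H_0(\theta;\RR[\Gamma])_{\delta+1}=0$, and $H_1(\theta;\RR[\Gamma])_j=0$ for all $j\le\delta+2$.
\end{corollary}

\begin{proof}
By (F1), both statements hold for each $\RR[\cU_i]$. By \eqref{eq:small}, the surjections $\RR[\cU_i]\to\RR[\cT_i]$ and $\RR[\Gamma]\to\RR[\cT]$ are isomorphisms in degrees at most $\delta+2$. So the statements pass to each $\RR[\cT_i]$, then to $\RR[\cT]$ by Lemma~\ref{lem:summand}, and finally to $\RR[\Gamma]$.
\end{proof}

\subsection{From low degrees to all degrees}

\begin{lemma}\label{lem:persistence}
Let $I\subsetneq S$ be a homogeneous ideal generated in degrees at most $\delta+1$, and let $M=S/I$. Suppose that $H_0(\theta;M)_{\delta+1}=0$ and that $H_1(\theta;M)_j=0$ for all $j\le\delta+2$. Then $M$ is Cohen--Macaulay of Krull dimension $D+1$.
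\end{lemma}

\begin{proof}
Let $R$ be the polynomial ring $S/(\theta)$, and let $J$ be the image of $I$ in $R$. The ring $R/J=H_0(\theta;M)$ vanishes in degree $\delta+1$, and so in all higher degrees. Put $H=H_1(\theta;M)=\Tor_1^S(M,R)$. There is an exact sequence of graded $R$-modules
\[
0\longrightarrow H\longrightarrow I/(\theta)I\longrightarrow J\longrightarrow0 .
\]
Since $\Tor_1^R(J,\RR)=\Tor_2^R(R/J,\RR)$, it yields an exact sequence
\[
\Tor_2^R(R/J,\RR)\longrightarrow H\otimes_R\RR\longrightarrow I\otimes_S\RR .
\]
The right-hand term lives in degrees at most $\delta+1$. The left-hand term is a subquotient of $\bigwedge^2R_1\otimes_\RR R/J$, so it lives in degrees at most $\delta+2$. Hence $H$ is generated in degrees at most $\delta+2$, where it vanishes by hypothesis. So $H=0$, and $\theta$ is a regular sequence on $M$ \cite[Section 1.6]{BH}. As $M/(\theta)M$ is finite-dimensional, the claim follows.
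\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangulations}]
By Lemma~\ref{lem:degree}, every circuit lies in a proper face. So no member of $\Gamma$ contains a circuit, and by Lemma~\ref{lem:circuits}(1) no circuit has both halves in $\Gamma$. By conformal decomposition, the members of $\Gamma$ are therefore independent sets with pairwise disjoint relative interiors. Thus $\Gamma$ is a geometric simplicial complex inside $\conv(A)$, and it restricts to $\cT$ on the boundary.

If $\Gamma$ missed a point of $\conv(A)$, radial projection from that point would retract $\Gamma$ onto the boundary sphere. This would give $\widetilde H_{D-1}(\Gamma;\RR)\ne0$. But $\RR[\Gamma]$ is Cohen--Macaulay of dimension $D+1$, by Corollary~\ref{cor:koszul} and Lemma~\ref{lem:persistence}, so (F2) rules this out. Hence $\Gamma$ triangulates $A$.
\end{proof}

\section{The extension of arbitrary subdivisions}\label{sec:subdivisions}

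We now prove Proposition~\ref{prop:subdivisions}. The idea is to extend all regular refinements of the given subdivision, and then to merge their simplices into cells.

Let $\cS$ be a subdivision of $\partial A$. Call $B\subseteq A$ \emph{admissible} if $B\cap F$ is subordinate to $\cS$ for every proper face $F$. Call a circuit \emph{flat} if it is subordinate to $\cS$. Every circuit lies in a proper face, so Lemma~\ref{lem:circuits}(1) shows that
\begin{equation}\label{eq:flat}
\text{a circuit whose two halves are admissible is flat.}
\end{equation}
Call $w\in\RR^A$ \emph{generic} if it is orthogonal to no circuit. By hypothesis, $\cS_w$ then extends to a triangulation $\Gamma_w$ of $A$. All simplices of $\Gamma_w$ are admissible, and \eqref{eq:sign} gives
\begin{equation}\label{eq:positive}
w\cdot z>0\quad\text{for every flat circuit $z$ with $z^-\in\Gamma_w$.}
\end{equation}

A \emph{basis} is a subset of $A$ whose vectors form a basis of $V$. Call $x\in\cone(A)$ \emph{generic} if its coordinates in every basis are nonzero, and no two of them are in the same ratio as the corresponding coordinates of a circuit. This excludes finitely many hyperplanes. For generic $x$ the polytope $P_x$ is simple. The supports of its vertices are the bases whose cone contains $x$, and two vertices are adjacent if these bases differ in one point. Let $C(x)$ be the union of the admissible bases whose cone contains $x$.

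\begin{lemma}\label{lem:face}
Let $x$ be generic. A basis whose cone contains $x$ is admissible if and only if it is contained in $C(x)$.
\end{lemma}

\begin{proof}
Let $E$ be the convex hull of the vertices of $P_x$ with admissible support. A face of $P_x$ consists of all points supported on a given set, so it suffices to show that $E$ is a face.

For generic $w$, let $\lambda_w$ be the vertex of $P_x$ whose support is in $\Gamma_w$. It is a vertex of $E$. If $\mu$ is another vertex of $E$, then by \eqref{eq:flat} and \eqref{eq:positive} each circuit $z$ in a conformal decomposition of $\mu-\lambda_w$ satisfies $w\cdot z>0$. In particular,
\begin{equation}\label{eq:min}
\text{$\lambda_w$ is the unique minimizer of $w$ on $E$.}
\end{equation}

Let $[\lambda,\mu]$ be an edge of $E$, and let $z$ occur in a conformal decomposition of $\mu-\lambda$. Let $w_0$ attain its minimum on $E$ exactly along this edge. By \eqref{eq:min}, $w_0$ is a limit of generic vectors $w$ with $\lambda_w=\lambda$, so $w_0\cdot z\ge0$. Exchanging $\lambda$ and $\mu$ gives $w_0\cdot z\le0$. The possible vectors $w_0$ span the hyperplane orthogonal to $\mu-\lambda$. Hence $\mu-\lambda$ is proportional to $z$, and is itself a circuit. If two points $b,c\in\supp\lambda$ were missing from $\supp\mu$, we would have $\lambda_b/\lambda_c=z_b/z_c$, contrary to the genericity of $x$. So every edge of $E$ is an edge of $P_x$.

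Since $P_x$ is simple, the edges of $E$ at one vertex span a face $E'$ of $P_x$. This face has the same affine hull as $E$, and so contains $E$. At any vertex of $E$ there are at least $\dim E$ edges of $E$ and exactly $\dim E$ edges of $E'$, so these edges are the same. The graph of $E'$ is connected, and therefore $E=E'$.
\end{proof}

For an admissible basis $\sigma$, let $\overline\sigma$ be the union of $\sigma$ and the sets $z^+$, over all flat circuits $z$ with $z^-\subseteq\sigma$.

\begin{lemma}\label{lem:closure}
If $\sigma$ is an admissible basis and $x\in\cone(\sigma)$ is generic, then $C(x)=\overline\sigma$.
\end{lemma}

\begin{proof}
Keep the notation of the previous proof, and let $\lambda$ be the vertex of $E$ with support $\sigma$. If $\mu$ is another vertex of $E$, a conformal decomposition of $\mu-\lambda$ consists of flat circuits with negative half in $\sigma$. This shows that $C(x)\subseteq\overline\sigma$.

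Conversely, let $z$ be flat with $z^-\subseteq\sigma$, and suppose that there is a point $a\in z^+\setminus C(x)$. Choose a generic $w$ that vanishes on $\sigma$, is positive on $C(x)\setminus\sigma$, and is so negative at $a$ that $w\cdot z<0$. Then $\lambda$ minimizes $w$ on $E$, so $\sigma\in\Gamma_w$ by \eqref{eq:min}. This contradicts \eqref{eq:positive}.
\end{proof}

\begin{lemma}\label{lem:bases}
If $\sigma$ is an admissible basis, then every basis $\tau\subseteq\overline\sigma$ is admissible and satisfies $\overline\tau=\overline\sigma$.
\end{lemma}

\begin{proof}
Call a basis in $\overline\sigma$ \emph{good} if it has these two properties. If the cones of two bases in $\overline\sigma$ have a common interior point, then they share a generic point. By Lemmas~\ref{lem:face} and~\ref{lem:closure}, if one of the two bases is good, then so is the other.

Let $\tau$ be good, let $a\in\overline\sigma\setminus\tau$, and let $y$ be a circuit in $\tau\cup a$. The bases in $\tau\cup a$ are the sets $(\tau\cup a)\setminus b$ with $b\in\supp y$. For $b\in y^+$ and $c\in y^-$, the two corresponding cones lie on the same side of their common facet, so their interiors meet. Both halves of $y$ are nonempty, so all bases in $\tau\cup a$ are good. Every basis in $\overline\sigma$ is reached from $\sigma$ by a sequence of such exchanges.
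\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subdivisions}]
Let $\widehat\cS$ be the family of admissible sets $C$ such that $z^-\subseteq C$ implies $z^+\subseteq C$ for every flat circuit $z$. It is closed under taking faces, because a face of $C$ that contains one half of a circuit in $C$ contains the other.

Let $\sigma$ be an admissible basis. By Lemma~\ref{lem:bases}, every independent subset of $\overline\sigma$ is admissible, so $\overline\sigma$ is admissible by Lemma~\ref{lem:circuits}(2). If $z$ is flat and $z^-\subseteq\overline\sigma$, extend $z^-$ to a basis $\tau\subseteq\overline\sigma$. Then $z^+\subseteq\overline\tau=\overline\sigma$. Hence $\overline\sigma\in\widehat\cS$. Letting $\sigma$ range over the bases in one triangulation $\Gamma_w$, we see that the relative interiors of the members of $\widehat\cS$ cover $\cone(A)$.

Suppose that the relative interiors of $C,C'\in\widehat\cS$ meet, and that $b\in C'\setminus C$. Conformal decomposition gives a circuit $z$ with $b\in z^+\subseteq C'$ and $z^-\subseteq C$. It is flat by \eqref{eq:flat}, so $b\in C$, a contradiction. By symmetry $C=C'$. Thus $\widehat\cS$ is a subdivision of $A$.

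Finally, the cells of $\cS$ belong to $\widehat\cS$ by Lemma~\ref{lem:circuits}(1). Their relative interiors cover the boundary of $\cone(A)$, so $\widehat\cS$ restricts to $\cS$.
\end{proof}

\section{Products of several simplices}\label{sec:several}

Theorem~\ref{thm:main} gives a sufficient condition for unique extendability, and Corollary~\ref{cor:necessary} gives a necessary one. For products of simplices they coincide.

\begin{theorem}\label{thm:simplices}
Let $A=\Delta_{n_1}\times\dots\times\Delta_{n_s}$, and let $K$ be a complex of faces that contains the $1$-skeleton. The following are equivalent.
\begin{enumerate}
\item Every subdivision of $K$ extends to a unique subdivision of $A$.
\item Every triangulation of $K$ extends to a unique triangulation of $A$.
\item $K$ contains the carrier of every circuit and of every theta set.
\item $K$ contains every face $\Delta_{p_1}\times\dots\times\Delta_{p_s}$ with $2\max_ip_i\le p_1+\dots+p_s+1$.
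\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemma~\ref{lem:flip}, every circuit lies in a face of $K$. So no cell in an extension of a triangulation contains a circuit, and (2) follows. Corollary~\ref{cor:necessary} shows that (2) implies (3).

Write a face as $F=\Delta_p\times A'$, where $\Delta_p$ is a largest factor, and put $e=\dim A'$. Then $\codeg F=p+1$ and $\deg F=e$. The inequality in (4) says that $p\le e+1$, which is the same as $\dim F\le2\deg F+1$. So (4) implies (1) by Theorem~\ref{thm:main}.

Finally, assume (3) and let $p\le e+1$. If $e=0$, then $F$ is a vertex or an edge. If $1\le p\le e$, then $\codeg A'\le p+1\le\dim A'+1$, so $A'$ has an independent interior subset $\sigma$ with $p+1$ points. A Hamiltonian cycle in $\Delta_p\times\sigma$ is a circuit with carrier $F$. If $p=e+1\ge2$, take a set $\sigma$ of $p$ independent points of $A'$. Example~\ref{ex:theta} gives a theta set in $\Delta_p\times\sigma$ with carrier $F$. In every case $F\in K$.
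\end{proof}

In particular, for $m>n\ge2$, the complex $\Delta_{m-1}^{(n)}\times\Delta_{n-1}$ of \cite{CPS} is the unique smallest one from which all triangulations of $\Delta_{m-1}\times\Delta_{n-1}$ can be glued uniquely.

For general configurations, the degree condition is not necessary. The join of two pentagons has dimension $5$ and degree $2$, yet each subdivision of its boundary extends uniquely, to the join of its restrictions to the two pentagons. We have not been able to decide whether the condition of Corollary~\ref{cor:necessary} is always sufficient. By Proposition~\ref{prop:subdivisions} and induction on faces, this comes down to the following.

\begin{question}\label{q:general}
Let $A$ be a point configuration of positive dimension in which no circuit and no theta set is interior. Does every triangulation of $\partial A$ extend to $A$?
\end{question}

\end{document}
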